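\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmen}{Theorem}
\newtheorem*{coren}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\rH}{\operatorname{H}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Higher Hida theory for Drinfeld modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We develop higher Hida theory for $\GL_r$ over a global function field. We obtain it in every degree for the moduli of $\mathcal D$-elliptic sheaves, and in the lowest and highest degrees for Drinfeld modular varieties of any rank. The ordinary cohomology lies in a single degree and is interpolated, together with Serre duality, by projective modules over an Iwasawa algebra.
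\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hida theory places ordinary modular forms in families. Higher Hida theory does the same for coherent cohomology classes of positive degree. Over number fields it goes back to Pilloni \cite{Pi}, and Boxer and Pilloni have constructed it for modular curves \cite{BP1} and Siegel varieties \cite{BP2}.

Over function fields, Nicole and Rosso \cite{NR} built the theory in degree zero for scalar-valued Drinfeld modular forms of any rank. They proved a control theorem in sufficiently large weight and a classicality theorem at parahoric level. Barrera Salazar, del Castillo and Rosso \cite{BCR} added degree one for the Drinfeld modular curve of level $\Gamma_1^\Delta(\mathfrak n)$ over $\mathbb F_q[T]$. They construct two finitely generated Iwasawa modules in perfect duality, which interpolate the ordinary part of $\rH^0(\omega^k)$ and its Serre dual for $k\geq3$. They name the general linear groups as a future direction, and these are our subject.

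Let $F$ be a global function field with constant field $\mathbb F_q$. Let $A$ be the ring of functions regular away from a place $\infty$, and let $\fp$ be a prime of $A$. Write $\cO=A_\fp$, with uniformizer $\varpi$ and residue field $\mathbb F$ of order $Q$. Fix $r=n+1\geq2$. We consider two kinds of projective $\cO$-schemes $X$ of relative dimension $n$.
\begin{itemize}
\item[(D)] $X$ is the Satake compactification of the moduli scheme $Y$ of Drinfeld $A$-modules of rank $r$, with a fine level structure prime to $\fp$. The curve of \cite{BCR} is also allowed.
\item[(C)] $X=Y$ is the moduli scheme of $\mathcal D$-elliptic sheaves of \cite{LRS}, with a nontrivial level structure prime to $\fp\infty$. Here $\deg\infty=1$, and $\mathcal D$ is a maximal order in a central division algebra of dimension $r^2$ split at $\fp$ and $\infty$.
\end{itemize}

A \emph{weight} is a tuple of integers $\kappa=(k;\lambda_1\leq\dots\leq\lambda_n)$. It defines an automorphic sheaf $\cV_\kappa$, which on $Y$ is $\omega^k$ when $\lambda=0$. Given $0\leq s\leq n$, put $m=n-s$ and
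\[\delta_-=k-\lambda_m-m,\qquad \delta_+=\lambda_{m+1}+m+1-k,\]
with $\delta_-=\infty$ if $m=0$ and $\delta_+=\infty$ if $s=0$. We say that $\kappa$ has \emph{degree $s$} if $\delta_\pm\geq1$. Every regular weight, meaning that $k\neq\lambda_j+j$ for all $j$, has exactly one degree.

A weight of degree $s$ defines a representation $W_\kappa$ of $L=\GL_1\times\GL_m\times\GL_s$, and so a module over $\Lambda_s=\cO[[L(\cO)]]$. In Sections \ref{sec:var} and \ref{sec:corr} we define a parahoric cover $X_P\to X$, a vertical divisor $D_-$ on it, and normalized Hecke operators $T$ on $X$ and $U$ on $X_P$. We write $e(\cdot)$ for ordinary projectors. We write $\mathbf D$ for Grothendieck duality, normalized so that $\mathbf D\cV=\cV^\vee\otimes\Omega^n$ on $Y$. Our main result collects Theorems \ref{thm:proj}, \ref{thm:par}, \ref{thm:hyp} and \ref{thm:dual}.

\begin{thmen}
Let $0\leq s\leq n$, and in case {\rm(D)} assume $s\in\{0,n\}$. There are finitely generated projective $\Lambda_s$-modules $M_s$ (right) and $N_s$ (left), with an action of the Hecke algebra prime to $\fp$ and a perfect pairing $N_s\times M_s\to\Lambda_s$. For every weight $\kappa$ of degree $s$ they satisfy the following, with canonical Hecke equivariant isomorphisms.
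\begin{enumerate}
\item The group $e(U)\rH^i(X_P,\cV_\kappa(D_-))$ vanishes for $i\neq s$, and
\[M_s\otimes_{\Lambda_s}W_\kappa\cong e(U)\rH^s(X_P,\cV_\kappa(D_-)).\]
\item If $\delta_\pm\geq2$, then $e(T)\rH^i(X,\cV_\kappa)$ vanishes for $i\neq s$, and
\[M_s\otimes_{\Lambda_s}W_\kappa\cong e(T)\rH^s(X,\cV_\kappa),\qquad
W_\kappa^*\otimes_{\Lambda_s}N_s\cong e(T^t)\rH^{n-s}(X,\mathbf D\cV_\kappa).\]
The pairing specializes to Serre duality.
\end{enumerate}
\end{thmen}

The bound in (2) cannot be lowered in general (Remark \ref{rmk:sharp}). Taking $\lambda=0$ and coinvariants under $\GL_n(\cO)$ gives the statement for line bundles.

\begin{coren}
In case {\rm(D)}, let $\mathcal I$ be the ideal of the reduced boundary. The modules
\[e(T)\rH^0(X,\omega^k)\quad(k\geq r+1),\qquad e(T)\rH^n(X,\omega^k\otimes\mathcal I)\quad(k\leq-1)\]
are the specializations of two finitely generated projective $\cO[[\cO^\times]]$-modules. Their Serre duals are the specializations of the dual modules. In these weights the ordinary cohomology vanishes in all other degrees.
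\end{coren}

For $r=2$, the first family and the Kodaira--Spencer isomorphism (see \cite{Ha2}) give back the theorem of \cite{BCR}, now with projective modules. Part (1) adds the weights $k=2$ and $k=0$. We do not assume that $X$ is Cohen--Macaulay, which is \cite[Conjecture 1.2]{HY}.

The proof uses that the Hecke correspondences at $\fp$ are finite between normal schemes, so that their properties can be checked in codimension one. First, we compute valuations of Hecke operators in Serre--Tate coordinates. This moves the ordinary cohomology onto one component of the special fiber of $X_P$. Secondly, we show that on this component $U$ reduces poles along one divisor and increases zeros along another. This defines a finite ordinary cohomology with arbitrary coefficients, and Hasse invariants force it into degree $s$. It is then an exact functor on representations of $L(\cO)$, and $M_s$ is the module that represents it.

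Partial compact support and the use of the dynamics of a correspondence come from \cite{BP1,BP2}. Keeping the action of the whole Levi subgroup follows Emerton \cite{Em}. The passage from $X_P$ to $X$ is modelled on Herzig's comparison of compact inductions in regular weight \cite{He}.

We do not treat singular weights, nor the degrees $0<s<n$ in case (D). In those degrees the correspondence moves both towards and away from the boundary, and the method of Section \ref{sec:special} does not apply.

\section{Drinfeld modular varieties}\label{sec:var}

\subsection{Preliminaries}
From now on $s$ is as in the Theorem. A subscript $1$ on $X$, $Y$ or $\fZ$ denotes the special fiber.

The scheme $Y$ is smooth over $\cO$ and carries a $\varpi$-divisible $\cO$-module $G$ of dimension one and height $r$. We use two facts, due to Drinfeld \cite[\S\S4--5]{Dr} in case (D) and to Boyer \cite{Bo} in case (C).
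\begin{itemize}
\item At a closed point of $Y_1$, the completed strict local ring of $Y$ is the universal deformation ring of $G$.
\item For $K\subset\GL_r(\cO)$ open, let $Y_K$ be the normalization of $Y$ in the level $K$ cover of its generic fiber. A $K$-stable finite submodule $H$ of $G$ extends to a finite flat one over $Y_K$. The isogenies $f_H\colon G\to G/H$ define finite morphisms between the $Y_K$.
\end{itemize}
We define $X_K$ by normalization in the same way.

In case (D) we also use \cite[Theorems 1.1 and 1.3]{HY}, or \cite{Ha1} for the curve of \cite{BCR}. The scheme $X$ is normal, projective and flat. The universal family extends to a generalized Drinfeld module $(E,\varphi)$ with $\omega=\operatorname{Lie}(E)^{-1}$ ample. The ordinary locus of $Y_1$ is affine and dense in $X_1$. We fix a nonconstant $t\in A$.

\begin{lem}\label{lem:ext}
In case {\rm(D)}, $f_H$ extends over $X_K$ to a homomorphism of generalized Drinfeld modules that is nonzero on every fiber. The induced morphisms between the $Y_K$ extend to finite morphisms between the $X_K$.
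\end{lem}
\begin{proof}
Let $a\in A\setminus\{0\}$ kill $H$. As $\varphi_a$ is nonzero on every fiber, its zeros form a relative divisor in the $\mathbb P^1$-bundle completing $E$. On a normal cover where the points of $H$ are rational, they therefore extend to sections of this bundle. Their sum descends to $X_K$. It is defined by an additive polynomial $f_H\colon E\to E'$, with values in a line bundle and nonzero on every fiber. By Gauss's lemma in codimension one, the module structure $\varphi'$ with $\varphi'_bf_H=f_H\varphi_b$ is integral.

The coefficients of $\varphi_t$ map $X$ to a weighted projective space, and this map is finite because $\omega$ is ample. The coefficients of $\varphi'_t$ map $X_K$ to the same space. By normality this lifts to $X$, and to its covers. The same construction for a dual isogeny shows that these morphisms are finite.
\end{proof}

\subsection{Automorphic sheaves}\label{ss:sheaves}
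Restrict the motive $\Hom(E,\mathbb G_a)$, respectively the Morita factor of the $\mathcal D$-elliptic sheaf, to the graph of the structure morphism. This gives a bundle of rank $r$ on $Y$, with quotient $\omega$. Let $\cQ$ be the kernel. Let $V_\lambda$ be the dual Weyl module of $\GL_n$ with extremal weight $\lambda$, and put
\[\cV_\kappa=\omega^k\otimes V_\lambda(\cQ),\qquad \ell_j=\lambda_1+\dots+\lambda_j.\]
Every weight $\eta$ of $V_\lambda$ satisfies $\sum_{i\in I}\eta_i\geq\ell_{|I|}$. We define $W_\kappa$ as the sum of the weight spaces with $\eta_1+\dots+\eta_m=\ell_m$, on which $\GL_1$ acts by $x\mapsto x^k$.

In case (D) we must extend $\cV_\kappa$ to the boundary.

\begin{lem}\label{lem:norm}
Let $\Omega\supset\cO$ be a field with a rank one valuation that is trivial on $\cO$. The fiber of $\cV_\kappa$ at a point of $Y(\Omega)$ has a norm, compatible with extension of $\Omega$, for which isogenies are isometries.
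\end{lem}
\begin{proof}
We may take $\Omega$ algebraically closed and spherically complete, with value group $\mathbb R$. Finite-dimensional normed spaces then have orthonormal bases. So it is enough to norm $\omega$ and $\cQ$, and to apply $V_\lambda$ to the unit ball. For $\omega$ we use the integral structure coming from $X$.

The torsion points of $E$ are bounded, since $\varphi_t$ expands large elements. Put $\|g\|=\sup_{z\in E_{\rm tors}}|g(z)|$ on $\Hom(E,\mathbb G_a)$, and give $\cQ$ the subquotient seminorm. Expanding scalars in orthogonal bases shows that it is compatible with extension of $\Omega$. Isogenies do not increase these seminorms. They divide elements of $A$, which act by units, so they are isometries.

It remains to see that we have a norm. Let $\theta\in\Omega$ be the image of $t$. Write $g=\sum c_i(t)\tau^i$ in the basis $\tau^i$, $0\leq i<r\deg t$, over $\Omega[t]$. For $\zeta\in\overline{\mathbb F}_q$, let $P_\zeta$ be the invertible matrix of values of the $\tau^i$ on a basis of the $\zeta$-eigenspace of $t$ in $E_{\rm tors}\otimes\overline{\mathbb F}_q$. Its entries are bounded independently of $\zeta$. The determinant of $\tau$ is $c(t-\theta)$ with $c\in\Omega^\times$, so $|\det P_\zeta|^q=|c|\,|\det P_{\zeta^q}|$. Hence $|\det P_\zeta|=|c|^{1/(q-1)}$. Cramer's rule now bounds $|c_i(\zeta)|$ by a fixed multiple of $\|g\|$. The same bound holds for the Gauss norm of $c_i$, and so for $|c_i(\theta)|$.
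\end{proof}

We extend $\cV_\kappa$ to each $X_K$ by taking the sections whose norm at the generic points of the boundary is $\leq1$ if $s=0$, and $<1$ if $s=n$. This is a reflexive coherent sheaf. For $\lambda=0$ it is $\omega^k$, respectively $\omega^k\otimes\mathcal I$. At such a generic point, the norms of nonzero sections form a discrete subset of $\mathbb R_{>0}$. By Galois descent, the balls commute with unramified extension.

\subsection{On the special fiber}
Let $X_P$ be the cover that generically classifies flags $C_1\subset C_2\subset G[\varpi]$ of dimensions $s$ and $s+1$ over $\mathbb F$. The derivatives of the isogenies
\[G\to G/C_1\to G/C_2\to G/G[\varpi]\]
define, in this order, effective Cartier divisors $D_+,D_0,D_-$ with sum $\operatorname{div}(\varpi)$.

At a generic point of the special fiber $G$ is ordinary. Let $\mu\subset G[\varpi]$ be the connected line. The point lies on exactly one of the three divisors: on $D_+$ if $\mu\subset C_1$, on $D_-$ if $\mu\not\subset C_2$, and on $D_0$ otherwise. We call the subscript its \emph{type}.

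In case (C), put $B_\pm=D_\pm$. In case (D), the leading coefficient of $\varphi_t$ defines a Cartier divisor supported on the boundary. Let $B$ be the sum of its translates under the automorphism $E\mapsto E/E[\fp]$, which has finite order. Put $(B_+,B_-)=(0,D_-+B)$ if $s=0$, and $(B_+,B_-)=(D_++B,0)$ if $s=n$.

\begin{prop}\label{prop:cd}
The coherent cohomological dimension of $D_0\setminus B_-$ is at most $s$, and that of $D_0\setminus B_+$ is at most $m$.
\end{prop}
\begin{proof}
In case (D), one of these schemes is affine and the other has dimension $n$. Consider case (C). On the locus $X^{\geq h}\subset X_1$ where the formal group has height at least $h$, the Hasse invariant is a section of $\omega^{Q^h-1}$ with zero set $X^{\geq h+1}$.

We first show that $\omega$ is ample on $X_1$. Let $(\mathcal E_i)$ be a $\mathcal D$-elliptic sheaf of characteristic $\fp$ over a smooth projective curve $S$ over $\overline{\mathbb F}$, and suppose $\deg\omega=0$ on $S$. For $i\gg0$, let $R_i$ be the direct image of $\mathcal E_i$ on $S$. The Frobenius pullback of $R_i$ embeds in $R_{i+1}$ with cokernel $\omega^{\oplus r}$, so $\deg R_{i+1}=q\deg R_i$. The quotients $\mathcal E_{i+1}/\mathcal E_i$ are periodic, so $\deg R_i$ grows at most linearly. Hence $\deg R_i=0$.

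Now $R_i$ is a subbundle of the restriction of $\mathcal E_i$ to a large finite subscheme of the curve of $F$, prime to $\fp\infty$. That restriction is isomorphic to its Frobenius pullback, so it is trivial on a finite \'etale cover of $S$. A subbundle of degree zero of a trivial bundle is trivial. Finitely many $R_i$, with linear maps between them and their Frobenius pullbacks, determine the $\mathcal D$-elliptic sheaf. These maps are constant on a suitable cover, so $S\to X_1$ is constant.

Therefore, on an irreducible subvariety of positive dimension and generic height $h$, the Hasse invariant is nonzero and vanishes somewhere. This gives ampleness by the Nakai--Moishezon criterion \cite[Example 1.2.9]{La}.

Powers of the Hasse invariants now lift to $X_1$. The first $h$ of them cover $X_1\setminus X^{\geq h+1}$ by $h$ affine opens. Outside $D_-$ the height is at most $s+1$, and outside $D_+$ it is at most $m+1$. Both complements are affine over $X_1$, and the result follows.
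\end{proof}

\section{On Serre--Tate coordinates}

Over the formal ordinary locus $\mathfrak Y$, let $\bT$ be the Tate module of the \'etale quotient of $G$. Let $\bT_0$ be the rank one local system of homomorphisms from the Lubin--Tate module, with $[\varpi](z)=\varpi z+z^Q$, to the connected part of $G$. The connected--\'etale sequence of the local shtuka of $G$ (see \cite{HS}) gives isomorphisms, functorial for isogenies,
\[\omega=\bT_0^\vee\,\widehat\otimes_\cO\,\cO_{\mathfrak Y},\qquad \cQ=\bT^\vee\,\widehat\otimes_\cO\,\cO_{\mathfrak Y}.\]

For $H\subset G[\varpi]$, let $\bar H$ be its image in $G[\varpi]/\mu=\bT/\varpi$. The Tate module of $G/H$ is $\bT+\varpi^{-1}\bar H$. On $\bT_0$, the isogeny $f_H$ is $\varpi$ times an isomorphism if $\mu\subset H$, and is an isomorphism otherwise. In the second case we call $H$ \emph{\'etale}. In a basis of $\bT$ whose vectors with index in $I$ span $\bar H$,
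\begin{equation}\label{eq:wt}
f_H^*=\varpi^{\sum_{i\in I}\eta_i}\quad\text{on the weight space $\eta$ of }V_\lambda.
\end{equation}

Let $v$ be the valuation at a generic point of the special fiber of the cover of full level $\varpi$, with $v(\varpi)=1$. For a subspace $C\supset\mu$ of $G[\varpi]$, let $\Theta_C=1+\Hom(G[\varpi]/C,\mu)$. This group acts on the cover and fixes $v$.

\begin{prop}\label{prop:trace}
Let $H$ run over a set of $j$-dimensional subspaces of $G[\varpi]$. For each $H$, let $g_H$ be a rational section of $\cV_\kappa(G/H)$ with $v(g_H)\geq0$.
\begin{enumerate}
\item If every $H$ contains $\mu$, then $v(\sum f_H^*g_H)\geq k+\ell_{j-1}$.
\item Suppose that every $H$ is \'etale with $\dim(H\cap C)=d$, and that the family $(g_H)$ is $\Theta_C$-equivariant. Then $v(\sum f_H^*g_H)\geq\ell_j+j-d$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from \eqref{eq:wt}. In (2), each term has valuation at least $\ell_j$. Given $H$, choose $C'\supset C$ with $C'+H=G[\varpi]$ and $C'\cap H=C\cap H$. It has codimension $j-d$, and $\Theta_{C'}$ acts simply transitively on the $\Theta_C$-orbit of $H$. So it suffices to show that summing over $\Theta_{C'}$ raises $v$ by at least $j-d$.

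At an ordinary closed point, the deformation ring is $\breve\cO[[q_1,\dots,q_n]]$, where the $q_i$ are Serre--Tate coordinates for a basis of $\bT$ (\cite[\S4]{Dr}; compare \cite[\S3]{BCR}). The cover of full level $\varpi$ is locally $\breve\cO[\mu][[z_1,\dots,z_n]]$, with $[\varpi](z_i)=q_i$. In an adapted basis, $\Theta_{C'}$ translates $j-d$ of the $z_i$ by $\mu$. The monomials of degree less than $Q$ in each of these variables form a basis over the invariants. Finally, $\sum_{u\in\mu}(z+u)^i$ equals $0$ for $i<Q-1$ and $\varpi$ for $i=Q-1$.
\end{proof}

\section{Cohomological correspondences}\label{sec:corr}

\subsection{Conventions}
Let $\cF$ and $\mathcal G$ be coherent sheaves on $S_2$ and $S_1$. A \emph{correspondence} $u\colon\cF\to\mathcal G$ consists of finite morphisms $p_i\colon\Gamma\to S_i$ and a map $p_{1*}p_2^*\cF\to\mathcal G$. It induces maps on cohomology, compatibly with long exact sequences. Correspondences are added by disjoint union and composed by fiber product.

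A correspondence induces one on any closed subscheme of $S_1\times S_2$ that is finite over both factors and contains the image of $\Gamma$. We identify two correspondences that agree on such a subscheme. They then induce the same maps on cohomology, and equality can be tested on any open set containing the associated points of $\mathcal G$. If $u$ is given only on an open set, the notation $u\colon\cF\to\mathcal G$ asserts that it extends.

For an endomorphism $u$ of a finitely generated $\cO$-module, $e(u)=\lim u^{j!}$ is the projector onto the part where $u$ is invertible.

\subsection{The operators $T$ and $U$}
Let $\kappa$ have degree $s$. Put $\nu_m=\ell_m+m$ and $\nu_{m+1}=k+\ell_m$. On the generic fiber of $X$, define
\[T_jg(G)=\varpi^{-\nu_j}\sum_{\dim H=j}f_H^*g(G/H)\quad(j=m,m+1),\qquad T=T_mT_{m+1}.\]
For a point $x=(G,C_1,C_2)$ of $X_P$ and $H$ a complement of $C_1$ or of $C_2$, put
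\[x/H=\bigl(G/H,\ (C_1+H)/H,\ \varpi^{-1}(H\cap C_2)/H\bigr).\]
We define $U=U'U''$, where
\[U'g(x)=\varpi^{-\nu_m}\!\!\sum_{H\oplus C_2=G[\varpi]}\!\!f_H^*g(x/H),\qquad
U''g(x)=\varpi^{-\nu_{m+1}}\!\!\sum_{H\oplus C_1=G[\varpi]}\!\!f_H^*g(x/H).\]

For $s=0$, the operator $T_{m+1}$ is a central automorphism, so $e(T)=e(T_n)$. For $s=n$ we have $T=T_1$. When $r=2$ we thus get the projector $e(T_\fp)$ of \cite{BCR}.

After normalization, Proposition \ref{prop:trace} says that the terms change valuations by at least the following amounts:
\begin{equation}\label{eq:gain}
\begin{array}{c|cc}
&\mu\subset H&H\text{ \'etale}\\ \hline
\dim H=m&\delta_-&-d\\
\dim H=m+1&0&\delta_+-d.
\end{array}
\end{equation}

Write $\cV=\cV_\kappa$ on $X$, and $\cV(a,b)=\cV_\kappa(aD_--bD_+)$ on $X_P$.

\begin{prop}\label{prop:vert}
The $T_j$ are correspondences $\cV\to\cV$. If $a\geq1$, $b\geq-1$ and $b+\delta_+\geq1$, then
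\[U\colon\cV(a+1,b)\to\cV(a,b+1).\]
In particular, $e(U)\rH^i(X_P,\cV(a,b))$ is independent of $a\geq1$ and $b\geq0$.
\end{prop}
\begin{proof}
The sheaves are reflexive, so we work in codimension one. At horizontal points, $f_H^*$ is an isomorphism on $Y$ and an isometry at the boundary. There remain the generic points of the special fiber. For $T_j$, apply \eqref{eq:gain} with $C=\mu$ and $d=0$.

On $X_P$, take $C=\mu$, $C_2$ or $C_2+\mu$ according as $x$ has type $+$, $0$ or $-$. Then $\Theta_C$ preserves the flag. The connected line of $G/H$ is the image of $\mu$ if $H$ is \'etale. Otherwise it is the image of the connected $\varpi^2$-torsion. This determines the type of $x/H$, and \eqref{eq:gain} gives the complete list
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
&\text{type of }x&H&\text{type of }x/H&\text{gain}\\ \hline
U'&+&\text{\'etale}&+&0\\
&0&\text{\'etale}&0&0\\
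&-&\text{\'etale}&0\text{ or }+&-1\\
&-&\mu\subset H&-&\delta_-\\ \hline
U''&+&\text{\'etale}&+&\delta_+\\
&0&\text{\'etale}&+&\delta_+-1\\
&0&\mu\subset H&0&0\\
&-&\text{\'etale}&+&\delta_+-2\\
&-&\mu\subset H&-&0.
\end{array}
\end{equation}
Sections of $\cV(a,b)$ have valuation at least $b$, $0$, $-a$ at the types $+$, $0$, $-$. We read off
\[U''\colon\cV(a+1,b)\to\cV(a+1,b+1),\qquad U'\colon\cV(a+1,b+1)\to\cV(a,b+1).\]
Hence $U$ kills the cokernels of the inclusions that raise $a$ or lower $b$ by one. This gives the last assertion.
\end{proof}

\section{The correspondence on the special fiber}\label{sec:special}

Let $\fZ$ be the complement of $B_+\cup B_-$ in the completion of $X_P$ along $D_0$. It classifies points of $\mathfrak Y$ together with an \'etale subgroup $C_1$ of dimension $s$, and $C_2=C_1\oplus\mu$. It is smooth over $\cO$, with Serre--Tate coordinates $z_1,\dots,z_s,q_{s+1},\dots,q_n$.

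The correspondence underlying $U$ classifies triples $(x,H,H')$, with $H$ as in $U'$ and $H'$ as in $U''$ for the point $x/H$. Its projections are $p_1=x$ and $p_2=(x/H)/H'$. Let $\Gamma$ be the part of its completion lying over $\fZ\times\fZ$. By \eqref{eq:table}, on $\Gamma$ the subgroup $H$ is \'etale and $\mu\subset H'$. By Proposition \ref{prop:trace}, the trace of $p_1\colon\Gamma\to\fZ$ is divisible by $\varpi^m$. Let $\overline\Gamma_c$ be the closure of the reduction of $\Gamma$ modulo $\varpi^c$.

\subsection{Dynamics}

\begin{prop}\label{prop:dyn}
After a finite modification of $\overline\Gamma_c$ that is an isomorphism over $\Gamma$, we have
\[p_1^*B_-\geq Q\,p_2^*B_-,\qquad p_2^*B_+\geq Q\,p_1^*B_+.\]
\end{prop}
\begin{proof}
It suffices to prove the inequalities for valuations. Indeed, the ratios of local equations are then integral over $\overline\Gamma_c$, and we adjoin them. So take a point of $\overline\Gamma_c$ with values in a rank one valuation ring, with algebraically closed fraction field and generic point in $\Gamma$. It has characteristic $\fp$, and $\mu$ is the kernel of Frobenius.

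For a generically \'etale subgroup $J$, let $\deg J$ be the valuation of the derivative of $f_J$. It is the sum of the valuations of the nonzero points of $J$ that lie in the formal group. So if an isogeny $f$ is generically injective on $J$, then $\deg f(J)\geq\deg J$. If moreover $f$ factors through Frobenius, then $\deg f(J)\geq Q\deg J$.

The valuation of $D_+$ at $x$ is $\deg C_1$. The new $C_1$ is its image under $f_{H'}f_H$, which factors through Frobenius. This gives the inequality for $D_+$.

The valuation of $D_-$ at $x$ is $\deg(G[\varpi]/C_2)$. At $x/H$ it is $\deg(H/(H\cap C_2))$, and the isogeny $G/(H\cap C_2)\to G/C_2$ maps this group generically isomorphically onto $G[\varpi]/C_2$. In the step $U'$ this isogeny is $f_{C_2}$, which factors through Frobenius. So the valuation is divided by at least $Q$ in the first step, and does not increase in the second.

In case (D), let $f\colon E\to E'$ be an isogeny of degree $Q$ that is generically Frobenius on $\overline\Gamma_c$. Its lower coefficients vanish on $\overline\Gamma_{c,\rm red}$, so its leading coefficient is a unit there by Lemma \ref{lem:ext}. Comparing leading coefficients in $\varphi'_tf=f\varphi_t$ gives $B(E')=Q\,B(E)$. We apply this to $E/H\to E/E[\fp]$ if $s=0$, and to $f_{H'}$ if $s=n$. Since $B$ is invariant under $E\mapsto E/E[\fp]$, we get, in a neighborhood of $\overline\Gamma_c$,
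\begin{equation}\label{eq:B}
p_1^*B=Q\,p_2^*B\quad(s=0),\qquad p_2^*B=Q\,p_1^*B\quad(s=n).\qedhere
\end{equation}
\end{proof}

\subsection{Ordinary cohomology}
Consider pairs $(\cF,u)$, where $\cF$ is a coherent sheaf on $\fZ$ killed by a power of $\varpi$, and $u\colon\cF\to\cF$ is a correspondence supported on $\Gamma$. A \emph{lattice} in $\cF$ is a coherent extension $\cA$ to a thickening of $D_0$ with no nonzero sections supported on $B_+\cup B_-$. Its cohomology groups are finite.

\begin{defi}
A lattice $\cA$ is \emph{contracted} if $u\colon\cA\to\cA$ and, for each $a\geq0$, we have $u^j\colon\cA(aB_-)\to\cA(-aB_+)$ for $j\gg0$.
\end{defi}

\begin{prop}\label{prop:ord}
Contracted lattices exist, and $\rH^i_\ord(\cF)=e(u)\rH^i(\cA)$ is canonically independent of the contracted lattice $\cA$. These groups form a $\delta$-functor. They vanish when $u$ is nilpotent on $\cF$.
\end{prop}
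\begin{proof}
Take any lattice $\cA_0$. There is $w\geq0$ with $u\colon\cA_0\to\cA_0(wB_++wB_-)$. By Proposition \ref{prop:dyn}, for $a,b\geq0$,
\[u\colon\cA_0(QaB_--bB_+)\to\cA_0\bigl((a+w)B_--(Qb-w)B_+\bigr).\]
For large $a$ and $b$ we have $a+w\leq Q(a-1)$ and $Qb-w\geq b+1$. So $\cA_0(QaB_--bB_+)$ is contracted for large $a$ and $b$.

Let $\phi\colon\cF\to\cF'$ commute with $u$, and let $\cA,\cA'$ be contracted lattices. For large $a$, we have $\phi\colon\cA(-aB_+)\to\cA'(aB_-)$. Hence $u^j\phi u^j\colon\cA\to\cA'$ for large $j$. We compose the induced map on ordinary parts with $u^{-2j}$. The result is independent of $j$ and compatible with composition. For $\phi=1$ it gives the independence of the lattice.

Given a short exact sequence, choose a contracted lattice in the middle term. The lattices it induces in the subsheaf and in the quotient are contracted. This gives the long exact sequence. The last assertion is clear.
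\end{proof}

The same construction applies when $\phi$ is a Hecke correspondence prime to $\fp$, since these preserve the supports of $B_\pm$. They also preserve $G$ and the norms of Lemma \ref{lem:norm}. So all constructions below are equivariant for them.

\begin{prop}\label{prop:van}
If $\cF$ is a vector bundle on $\fZ_1$, then $\rH^i_\ord(\cF)=0$ for $i\neq s$.
\end{prop}
\begin{proof}
Let $\cA$ be a contracted lattice. For any $a,b\geq0$, a power of $u$ on $\rH^i(\cA)$ factors through the natural map
\begin{equation}\label{eq:nat}
\rH^i(\cA(-bB_+))\to\rH^i(\cA(aB_-)).
\end{equation}
We show that this map vanishes for suitable $a$ and $b$. If $i>s$, then $\varinjlim_a\rH^i(\cA(aB_-))=\rH^i(D_0\setminus B_-,\cA)=0$ by Proposition \ref{prop:cd}. The source of \eqref{eq:nat} is finite, so we are done.

Let $i<s$, and let $\mathcal K=\mathbf D\cA$ be the dual on the proper $\mathbb F$-scheme $D_0$. It lies in degrees $\geq0$, and in degree $0$ over the smooth scheme $\fZ_1$. On $S=D_0\setminus B_+$, the complex $\tau_{\geq1}\mathcal K$ is therefore supported on $B_-$. So for large $a$ the map $\tau_{\geq1}\mathcal K(-aB_-)\to\tau_{\geq1}\mathcal K$ is zero on cohomology over $S$. Also $\rH^{n-i}(S,\mathcal H^0\mathcal K)=0$ by Proposition \ref{prop:cd}, because $n-i>m$. Hence the map
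\[\rH^{n-i}(\mathcal K(-aB_-))\to\rH^{n-i}(S,\mathcal K)=\varinjlim_b\rH^{n-i}(\mathcal K(bB_+))\]
is zero. It is already zero for some $b$, and for that $b$ it is the dual of \eqref{eq:nat}.
\end{proof}

\subsection{The classical lattice}
The terms of $U$ that belong to $\Gamma$ define a correspondence on $\cV|_\fZ$, namely
\[u=\varpi^{-m}\operatorname{Tr}_{p_1}\otimes\,\varpi^{-k-2\ell_m}f^*,\qquad f=f_{H'}f_H.\]
For $c\geq1$, define $\cA_c$ by the exact sequence
\begin{equation}\label{eq:ses}
0\to\cV(1+c,0)\xrightarrow{\ \varpi^c\ }\cV(1,c)\to\cA_c\to0.
\end{equation}
It is the restriction of $\cV(1,c)$ to $cD_0$.

\begin{prop}\label{prop:class}
The sheaf $\cA_c$ is a contracted lattice in $\cV|_\fZ/\varpi^c$, on which $U$ induces $u$.
\end{prop}
\begin{proof}
It is a lattice because $\cV(1,c)$ is reflexive. By \eqref{eq:table}, the terms of $U$ outside $\Gamma$ have valuation at least $\delta_+-1+c\geq c$ along $D_0$. So $U$ induces $u$. Proposition \ref{prop:vert} gives
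\begin{equation}\label{eq:contr}
u^j\colon\cA_c(aD_-)\to\cA_c(-aD_+)\qquad(j\gg0),
\end{equation}
which settles case (C).

In case (D), henselize an affine open of $X_P\setminus(D_+\cup D_-)$ along $D_0$. Over this normal scheme, the terms of $U^j$ that belong to $\Gamma$ split off and define a lift of $u^j$. At a generic point of the boundary, let $|B|<1$ be the absolute value of a local equation of $B$. We use \eqref{eq:B} and Lemma \ref{lem:norm}.

If $s=0$, then $u^j$ sends sections of $\cV(aB)$ to sections of norm at most $|B|^{-a/Q^j}$. By discreteness, these lie in $\cV$ for large $j$. Hence $u^j\colon\cA_c(aB_-)\to\cA_c(a'D_-)$ for some $a'$, and we conclude by \eqref{eq:contr}.

If $s=n$, sections of $\cV$ have norm at most $|B|^\epsilon$ for some $\epsilon>0$. Their images have norm at most $|B|^{\epsilon Q^j}$, so they lie in $\cV(-aB)$ for large $j$. Since $p_1^*D_+$ and $p_2^*D_+$ have the same support on $\overline\Gamma_c$, we get $u^j\colon\cA_c(-a'D_+)\to\cA_c(-aB_+)$ for some $a'$. Again we conclude by \eqref{eq:contr}.
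\end{proof}

\section{$\fp$-adic theory}

\subsection{The Igusa tower}
Let $\fZ^c\to\fZ$ be the finite \'etale cover that classifies direct summands $C\subset\bT/\varpi^c$ lifting $\bar C_1$. The frames of $(\bT_0/\varpi^c)^\vee$, $C^\perp$ and $C^\vee$ form an $L(\cO/\varpi^c)$-torsor over $\fZ^c$. So a finite module $W$ over
\[\Lambda^c=(\cO/\varpi^c)[L(\cO/\varpi^c)]\]
defines a local system on $\fZ^c$. Tensor it with the structure sheaf and push forward to $\fZ$. We call the result $\cW^c$. It is exact in $W$.

Over $\Gamma$, consider the isogeny $f\colon G\to G'$. If a summand $\tilde C\subset\bT$ lifts $C$, it has a complement $\tilde H$ such that
\begin{equation}\label{eq:Tprime}
\bT'=\tilde C\oplus\varpi^{-2}\tilde H,\qquad\text{and moreover}\quad\bT_0'=\varpi^{-1}\bT_0.
\end{equation}
The image of $\tilde C$ in $\bT'/\varpi^{c+1}$ depends only on $C$. This lifts $\Gamma$ to a correspondence on $\fZ^c$, whose second projection factors through $\fZ^{c+1}$. The maps $\varpi^{-1}f^*$, $\varpi^{-2}f^*$ and $f^*$ on the three factors identify the two pullbacks of the torsor. Tensoring with $\varpi^{-m}\operatorname{Tr}_{p_1}$ defines $u\colon\cW^c\to\cW^c$.

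\begin{prop}\label{prop:igusa}
The groups $\rH^i_\ord(W)=\rH^i_\ord(\cW^c)$ are independent of $c$. They vanish for $i\neq s$, and $\rH^s_\ord$ is an exact functor. For $\kappa$ of degree $s$,
\[\rH^i_\ord(\cV_\kappa|_\fZ/\varpi^c)\cong\rH^i_\ord(W_\kappa/\varpi^c).\]
\end{prop}
\begin{proof}
Because the second projection factors through $\fZ^{c+1}$, the operator $u$ maps $\cW^{c+1}$ into $\cW^c$. So it kills the quotient, which gives independence of $c$. The vanishing follows from Proposition \ref{prop:van} by filtering $W$ by the $\varpi^jW$. Exactness follows from the vanishing.

By the same factorization, replacing $\cV_\kappa/\varpi^c$ by its pullback to $\fZ^c$ does not change $\rH^i_\ord$. On $\fZ^c$, the summand $C$ defines a decreasing filtration by the integer $\eta_1+\dots+\eta_m\geq\ell_m$. Its top quotient is the sheaf attached to $W_\kappa/\varpi^c$. By \eqref{eq:Tprime}, the operator $u$ induces on this quotient the operator just defined. On the graded piece of index $j$ it is divisible by $\varpi^{2(j-\ell_m)}$. So $u$ is nilpotent on the kernel.
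\end{proof}

\subsection{The module $M_s$}
We have $\Lambda_s=\varprojlim\Lambda^c$. We define
\[M^c=\rH^s_\ord(\Lambda^c),\qquad M_s=\varprojlim_cM^c,\]
with the right action coming from right multiplication on $\Lambda^c$.

\begin{thm}\label{thm:proj}
The $\Lambda_s$-module $M_s$ is finitely generated and projective. For every finite discrete $\Lambda_s$-module $W$, we have $M_s\otimes_{\Lambda_s}W=\rH^s_\ord(W)$.
\end{thm}
\begin{proof}
For a finite $\Lambda^c$-module $W$, exactness and a finite presentation give $\rH^s_\ord(W)=M^c\otimes_{\Lambda^c}W$. So the finite module $M^c$ is flat, hence projective, and $M^{c+1}\otimes\Lambda^c=M^c$.

The kernel of $\Lambda^c\to\Lambda^1$ is nilpotent, because that of $L(\cO/\varpi^c)\to L(\mathbb F)$ is a $p$-group, where $p$ is the characteristic. Lift generators $x_1,\dots,x_g$ of $M^1$ to $M_s$. They generate every $M^c$. The splittings of the surjections $(\Lambda^c)^g\to M^c$ form an inverse system of nonempty finite sets, so they can be chosen compatibly. Hence $M_s$ is a direct summand of $\Lambda_s^g$, and $M_s\otimes\Lambda^c=M^c$.
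\end{proof}

The ring $\Lambda_s$ is not noetherian, but the argument only uses its finite quotients.

\section{Higher Hida theory}

\subsection{Control at parahoric level}

\begin{thm}\label{thm:par}
Let $\kappa$ have degree $s$. Then $e(U)\rH^i(X_P,\cV(1,0))$ vanishes for $i\neq s$, and is isomorphic to $M_s\otimes_{\Lambda_s}W_\kappa$ for $i=s$.
\end{thm}
\begin{proof}
Call this finitely generated $\cO$-module $H^i$. By Propositions \ref{prop:vert}, \ref{prop:class} and \ref{prop:igusa}, the sequence \eqref{eq:ses} gives a long exact sequence
\[\cdots\to H^i\xrightarrow{\ \varpi^c\ }H^i\to\rH^i_\ord(W_\kappa/\varpi^c)\to H^{i+1}\to\cdots.\]
For $i\neq s$ we get $H^i/\varpi=0$, so $H^i=0$. Then $H^s/\varpi^c=M_s\otimes W_\kappa/\varpi^c$ by Theorem \ref{thm:proj}, compatibly in $c$. We pass to the limit.
\end{proof}

\subsection{Control at level prime to $\fp$}
Let $\alpha\colon\cV\to\cV(1,0)$ be pullback from $X$ to $X_P$.

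\begin{thm}\label{thm:hyp}
If $\delta_\pm\geq2$, then for every $i$ the map $e(U)\alpha$ is an isomorphism
\[e(T)\rH^i(X,\cV)\cong e(U)\rH^i(X_P,\cV(1,0)).\]
\end{thm}
\begin{proof}
The map commutes with long exact sequences. By the five lemma and a passage to the limit, it suffices to treat the sheaves modulo $\varpi$.

\emph{Step 1.} Let $\cW$ be the quotient of $\cV|_{\fZ_1}$ attached to $W_\kappa/\varpi$. Let $\overline\cW$ be the lattice in $\cW$ that is the image of $\cV(1,0)$. The kernel of the map from $\cV(1,0)/\varpi$ to $\cV(1,0)|_{D_0}$ is $\varpi\cV(2,-1)/\varpi\cV(1,0)$. It is killed by $U$, by Proposition \ref{prop:vert}. Since $\delta_+-1\geq1$, the operator $U$ induces $u$ on $\cV(1,0)|_{D_0}$. So it kills the kernel of the further map to $\overline\cW$, as in Proposition \ref{prop:igusa}. Thus we may replace $\cV(1,0)/\varpi$ by $\overline\cW$.

We shall construct $\beta\colon\overline\cW\to\cV/\varpi$ with $\beta\alpha=T$ and $\alpha\beta=U$. These relations imply that $\alpha$ is an isomorphism on ordinary parts.

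\emph{Step 2.} On generic fibers put $\beta=\beta'\beta''$, where
\begin{align*}
\beta''g(G,C_2)&=\varpi^{-\nu_{m+1}}\sum_{\substack{\dim H=m+1\\H+C_2=G[\varpi]}}f_H^*g\bigl(G/H,\,G[\varpi]/H,\,\varpi^{-1}(H\cap C_2)/H\bigr),\\
\beta'g(G)&=\varpi^{-\nu_m}\sum_{\dim H=m}f_H^*g(G/H,\,G[\varpi]/H).
\end{align*}
We apply \eqref{eq:gain} to a section $g$ of $\cV(1,0)$.
\begin{itemize}
\item Where $\mu\subset C_2$, we take $C=\mu$. The terms of $\beta''g$ with $\mu\subset H$ evaluate $g$ at type $0$ and are integral. The \'etale terms have total valuation at least $\delta_+$.
\item Where $\mu\not\subset C_2$, we take $C=C_2+\mu$. The two kinds of terms have valuations at least $-1$ and $\delta_+-2\geq0$.
\item In $\beta'$, the \'etale terms evaluate $\beta''g$ at points of the first kind and have integral sum. The others have valuation at least $\delta_--1\geq1$.
\end{itemize}
Thus $\beta\colon\cV(1,0)\to\cV$. Modulo $\varpi$, it is the sum over the pairs $(H,H')$ with $H$ \'etale of dimension $m$, with $\mu\subset H'\subset(G/H)[\varpi]$ of dimension $m+1$, and with $H'+G[\varpi]/H=(G/H)[\varpi]$. By \eqref{eq:gain}, $T$ modulo $\varpi$ is the same sum without the last condition.

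\emph{Step 3.} The remaining assertions can be checked on the ordinary locus. There we group the terms \'etale locally according to $\bar H$ and $\bar H'$, both of dimension $m$. The \'etale $H$ with a given $\bar H$ contribute an integral normalized trace on functions, tensored with the map of local systems $\rho_{\bar H}=\varpi^{-\ell_m}f_H^*$. Likewise $H'$ contributes a pullback of functions, tensored with $\rho_{\bar H'}$ and an isomorphism on $\bT_0$.

For $\bar C\subset\bT/\varpi$ of dimension $s$, let $\pi_{\bar C}$ be the projection of $V_\lambda/\varpi$ onto the top quotient of the filtration defined by $\bar C$. We claim that, modulo $\varpi$:
\begin{enumerate}
\item[(a)] $\rho_{\bar H}$ factors through $\pi_{\bar C'}$, where $\bar C'$ is the image of $\bT$ in the Tate module of $G/H$ modulo $\varpi$;
\item[(b)] $\pi_{\bar C}\rho_{\bar H}=0$ if $\bar H\cap\bar C\neq0$.
\end{enumerate}
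By \eqref{eq:wt}, $\rho_{\bar H}$ is the projection onto the weights with $\sum_{i\in I}\eta_i=\ell_m$. This gives (a). For (b), take a basis adapted to both subspaces, and let $J$ index the vectors outside $\bar C$. Then $|I|=|J|=m$ and $I\neq J$. We have $\lambda_{m+1}-\lambda_m=\delta_++\delta_--1>0$, so every weight satisfies
\[\sum_{i\in I}\eta_i+\sum_{i\in J}\eta_i\geq\ell_{|I\cup J|}+\ell_{|I\cap J|}>2\ell_m.\]
No weight survives both projections, which proves (b).

By (a) for $\bar H'$, the correspondence $\beta$ modulo $\varpi$ factors through $\overline\cW$. The terms of $T$ missing from $\beta\alpha$ are those with $\bar H'\cap\bar C'\neq0$. For them $\rho_{\bar H}\rho_{\bar H'}=0$, by (a) and (b). Hence $\beta\alpha=T$. In $\alpha\beta$, the terms with $\bar H\cap\bar C_1\neq0$ vanish in $\cW$ by (b). The other terms are exactly those of $\Gamma$. Hence $\alpha\beta=U$.
\end{proof}

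\begin{rmk}\label{rmk:sharp}
The hypothesis $\delta_\pm\geq2$ cannot be dropped. Take the curve of \cite{BCR} and $\kappa=(0;0)$, so that $s=1$ and $\delta_+=1$. Here $\fZ_1$ is isomorphic to the ordinary locus of $Y_1$, and both $u$ and $T$ reduce to Frobenius. Let $\mathrm{SS}$ be the reduced supersingular divisor. Then $\mathcal I(-\mathrm{SS})$ is a contracted lattice. Frobenius is bijective on $\cO_{\rm SS}$ and $\rH^0(X_1,\mathcal I)=0$, so
\[\dim M_1\otimes W_\kappa/\varpi=\dim e(T)\rH^1(X_1,\mathcal I)+\deg\mathrm{SS}.\]
Thus $M_1\otimes W_\kappa$ is not isomorphic to $e(T)\rH^1(X,\mathcal I)$.
\end{rmk}

\subsection{Duality for families}
Let $W'$ be a finite right $\Lambda^c$-module, and let $W=\Hom(W',\cO/\varpi^c)$. Choose a contracted lattice $\cA$ in $\cW^c$, and let $\mathbf D\cA$ be its Grothendieck dual over $\cO/\varpi^c$. On $\fZ$, this is the sheaf attached to $W'$ tensored with $\Omega^n$. Dualizing exchanges zeros and poles along $B_\pm$, and replaces $u$ by its transpose $u^t$. We put
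\[\check\rH_\ord(W')=e(u^t)\rH^{n-s}(\mathbf D\cA),\qquad N_s=\varprojlim_c\check\rH_\ord(\Lambda^c).\]
So $N_s$ is the ordinary cohomology of the dual family, with the opposite support conditions. For $s=0$ these conditions are compact support, as for the module $N$ of \cite{BCR}.

\begin{thm}\label{thm:dual}
The module $N_s$ is finitely generated and projective, and Serre duality defines a perfect pairing $N_s\times M_s\to\Lambda_s$. If $\kappa$ has degree $s$ and $\delta_\pm\geq2$, then
\[W_\kappa^*\otimes_{\Lambda_s}N_s\cong e(T^t)\rH^{n-s}(X,\mathbf D\cV_\kappa),\]
and the specialized pairing is Serre duality on $X$.
\end{thm}
\begin{proof}
The ring $\cO/\varpi^c$ is self-injective. So duality on the proper scheme $cD_0$ and Theorem \ref{thm:proj} give, functorially in $W'$,
\[\check\rH_\ord(W')=\Hom_\cO(M_s\otimes_{\Lambda_s}W,\cO/\varpi^c)=\Hom_{\Lambda_s}(M_s,W').\]
Hence $N_s=\Hom_{\Lambda_s}(M_s,\Lambda_s)$. As $M_s$ is finitely generated and projective, so is $N_s$, and the evaluation pairing is perfect. Moreover,
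\[W_\kappa^*\otimes_{\Lambda_s}N_s=\Hom_\cO(M_s\otimes_{\Lambda_s}W_\kappa,\cO).\]

By Theorems \ref{thm:par} and \ref{thm:hyp}, the ordinary cohomology of $\cV_\kappa$ is the free $\cO$-module $M_s\otimes W_\kappa$, placed in degree $s$. Duality on $X$ therefore identifies the right-hand side with $e(T^t)\rH^{n-s}(X,\mathbf D\cV_\kappa)$. The resulting isomorphism is the transpose of the control isomorphism, so it respects the pairings and the Hecke actions.
\end{proof}

\end{document}
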